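\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\JJ}{\mathcal{J}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\SG}[1]{\mathfrak{S}_{#1}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\un}[1]{\underline{#1}}
\newcommand{\sw}[1]{\mathsf{#1}}
\newcommand{\ar}[1]{\xrightarrow{\ #1\ }}
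\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\can}{can}

\title{The $0$-Rook Monoid and its Reduced Words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We give a short proof of the theorem of Gay and Hivert on the degeneracy at
  $q=0$ of Solomon's $q$-rook algebra: the relations at $q=0$ present a
  $\JJ$-trivial monoid $R_n^0$, which acts faithfully on rooks, has one
  element for each rook, and satisfies a Matsumoto theorem.

  The proof describes the reduced words as the paths of an explicit graph on
  rooks. Two paths with the same ends differ by braid relations. Any other
  word can be shortened, and the position of the first zero of a rook tells
  how. No normal form and no Coxeter group theory are needed. The same two
  facts give the presentation and the Matsumoto theorem for the classical rook
  monoid, and a basis of the $q$-rook algebra over any commutative ring.
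\end{abstract}
\tableofcontents

\section{Introduction}

This article gives a new proof of the theorem on which Gay and
Hivert~\cite{GH} build the representation theory of the $0$-rook monoid. We
first recall where this monoid comes from and what is known about its words.

\subsection{The \texorpdfstring{$q$}{q}-rook algebra at
  \texorpdfstring{$q=0$}{q=0}}

The Iwahori-Hecke algebra of the symmetric group $\SG{n}$ is a monoid algebra
for two values of its parameter. At $q=1$ the monoid is $\SG{n}$. At $q=0$, a
case studied by Norton~\cite{Norton}, it is the $0$-Hecke monoid, whose
generators sort two adjacent entries of a permutation. Replacing the general
linear group by the monoid of all matrices, Solomon~\cite{Sol90,Sol04}
obtained a deformation of the algebra of the rook monoid $R_n$, and
Halverson~\cite{Hal} found the presentation of it that we use below.

Gay and Hivert~\cite{GH} put $q=0$ in this presentation and proved the
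following. The resulting monoid $R_n^0$ has a shorter presentation on $n$
generators, is isomorphic to a monoid of sorting and erasing operators on
rooks, and is in bijection with $R_n$. Any two reduced words for an element of
$R_n^0$, or of $R_n$, are related by braid relations, which answers a question
of Solomon. Finally $R_n^0$ is $\JJ$-trivial, so that the theory of
Denton--Hivert--Schilling--Thi\'ery~\cite{DHST} describes its simple and
projective modules.

Their proof encodes rooks by a generalized Lehmer code and attaches a
canonical word to each code. It then defines an action of the generators on
codes by a case-by-case recursion, and rewrites the product of a canonical
word and a generator in each case. Two further arguments compare the two
presentations and deduce $\JJ$-triviality from a description of the right
order by inversion sets. We know of no other proof at $q=0$. Our goal is to
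obtain all the statements of the previous paragraph without these steps.

\subsection{Reduced words and type \texorpdfstring{$B$}{B}}

At $q=1$ the short presentation goes back to Popova~\cite{Popova}. For
invertible $q$, Halverson and Ram~\cite{HR} showed by computing with the
relations that the $q$-rook algebra is a quotient of a Hecke algebra of
type~$B$. Godelle~\cite{God09,God10} gave presentations, a Matsumoto lemma and
generic Hecke algebras for all Renner monoids. He takes a whole family of
idempotents as generators and gives them length zero, so his reduced words are
not those of~\cite{GH}.

The combinatorics closest to ours is that of signed permutations.
Stembridge~\cite[Lemma~2.1]{Stem} proved that the signed permutations with no
reduced word containing the long braid are those whose negative entries
increase. Poulain d'Andecy and Zaimi~\cite[Theorem~2.6 and Remark~2.7]{PZ}
used the same elements to index a basis of a quotient of the Hecke algebra of
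type $B$, with all parameters invertible. These signed permutations correspond
to rooks, and our graph is their weak order (Remark~\ref{rem-typeB}). Our two
propositions on words are modelled on the theorems of Matsumoto~\cite{Mat} and
Tits~\cite{Tits} for Coxeter groups, and the first is proved by the classical
induction on last letters. None of these results is used in the proofs. What
we contribute is a direct argument on rooks, in particular the use of the
first zero in Proposition~\ref{prop-short}.

\subsection{Outline of the paper}

Section~\ref{sec-back} fixes the notation. In Section~\ref{sec-monoid} we
recall the definitions of $R_n^0$ and show that they agree, treating $q=0$ and
$q=1$ together. There are three steps:
\begin{enumerate}
\item We draw a graph on rooks by letting the generators act, with the
  restriction that a letter may be erased only if no larger letter is missing
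  (Definition~\ref{def-graph}).
\item We show that two paths from the identity to the same rook differ by
  braid relations (Proposition~\ref{prop-braid}).
\item We show that a word which does not label such a path can be shortened
  (Proposition~\ref{prop-short}).
\end{enumerate}
The presentations and the Matsumoto theorem (Theorem~\ref{thm-main}) follow at
once, together with a formula for the length. Section~\ref{sec-J} proves
$\JJ$-triviality (Theorem~\ref{thm-J}). Section~\ref{sec-q} shows that the
$q$-rook algebra has a basis indexed by rooks for every $q$, so that the
degeneracy at $q=0$ is proper (Theorem~\ref{thm-q}).

Sections~\ref{sec-back} to~\ref{sec-J} use no outside result.
Section~\ref{sec-q} uses the standard basis of the Hecke algebra of $\SG{n}$.
We do not revisit the results of~\cite{GH} on lattices, restriction and
induction.

\section{Background}\label{sec-back}

\subsection{Rooks}

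We fix $n\geq1$. A \emph{rook} is a word $r=r_1\dots r_n$ over
$\{0,1,\dots,n\}$ in which no nonzero letter is repeated. It encodes the
$n\times n$ matrix with a $1$ in position $(r_i,i)$ whenever $r_i\neq0$, and
zeros elsewhere. These matrices form the \emph{rook monoid} $R_n$, with
identity $1_n=12\dots n$.

A letter of $\{1,\dots,n\}$ is \emph{missing} from $r$ if it does not occur
in $r$. A rook has as many missing letters as zeros. We write $\inv(r)$ for
the number of pairs $i<j$ such that $r_i>r_j$, zero entries included.

\subsection{\texorpdfstring{$\JJ$}{J}-trivial monoids}

A monoid $M$ is \emph{$\RR$-trivial} if $xM=yM$ implies $x=y$. It is
\emph{$\LL$-trivial} if $Mx=My$ implies $x=y$, and \emph{$\JJ$-trivial} if
$MxM=MyM$ implies $x=y$. The next lemma is standard.

\begin{lemma}\label{lem-RLJ}
  A finite monoid which is $\RR$-trivial and $\LL$-trivial is $\JJ$-trivial.
\end{lemma}
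\begin{proof}
  Let $x=ayb$ and $y=cxd$, and choose $k\geq1$ such that $(db)^k$ is
  idempotent. From $x=(ac)^kx(db)^k$ we get $x=x(db)^k$. Hence $xM=xdM$, so
  $x=xd$. Symmetrically $x=cx$, and thus $y=x$.
\end{proof}

\section{The \texorpdfstring{$0$}{0}-rook monoid}\label{sec-monoid}

In this section $q$ is either $0$ or $1$.

\subsection{Two presentations and an action}

\begin{definition}\label{def-short}
  Let $G_n^q$ be the monoid generated by $x_0,\dots,x_{n-1}$ with relations
  \begin{alignat}{2}
    x_ix_j&=x_jx_i &\qquad& |i-j|\geq2, \tag{B1}\label{B1}\\
    x_ix_{i+1}x_i&=x_{i+1}x_ix_{i+1} && 1\leq i\leq n-2, \tag{B2}\label{B2}\\
    x_i^2&=(1-q)\,x_i+q && 1\leq i\leq n-1, \tag{S1}\label{S1}\\
    x_0^2&=x_0, && \tag{S2}\label{S2}\\
    x_1x_0x_1x_0&=x_0x_1x_0=x_0x_1x_0x_1 && \text{if } n\geq 2.
    \tag{S3}\label{S3}
  \end{alignat}
  Relation~\ref{S1} means $x_i^2=x_i$ when $q=0$, and $x_i^2=1$ when $q=1$.
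\end{definition}

We call \ref{B1} and \ref{B2} the \emph{braid relations}. They preserve the
length of a word, while the other relations shorten it. Halverson's relations,
in the normalization explained in Section~\ref{sec-q}, give a second monoid.

\begin{definition}\label{def-long}
  Let $\widehat G_n^q$ be the monoid generated by $x_1,\dots,x_{n-1}$ and
  $P_1,\dots,P_n$, subject to \ref{B1}, \ref{B2} and \ref{S1} among the $x_i$,
  and to
  \begin{alignat}{2}
    P_i^2=P_i,\qquad P_iP_j&=P_jP_i &\qquad& 1\leq i,j\leq n,
    \tag{P1}\label{P1}\\
    P_ix_j&=x_jP_i && i<j, \tag{P2}\label{P2}\\
    P_ix_j&=x_jP_i=P_i && j<i, \tag{P3}\label{P3}\\
    P_{i+1}&=P_ix_iP_i && 1\leq i<n. \tag{P4}\label{P4}
  \end{alignat}
\end{definition}

The third monoid is made of operators acting on the right of $R_n$.

\begin{definition}\label{def-action}
  For $1\leq i<n$, the operator $s_i$ exchanges the entries of a rook in
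  positions $i$ and $i+1$, and $\pi_i$ sorts these two entries in weakly
  decreasing order. For $1\leq k\leq n$, the operator $P_k$ replaces the first
  $k$ entries by zeros. We denote
  \[
    F_n^0=\langle P_1,\pi_1,\dots,\pi_{n-1}\rangle
    \qquad\text{and}\qquad
    F_n^1=\langle P_1,s_1,\dots,s_{n-1}\rangle .
  \]
\end{definition}

Note that $s_i$ and $P_k$ are right multiplications by rook matrices.

\begin{lemma}\label{lem-maps}
  There are surjective morphisms
  $G_n^q\twoheadrightarrow\widehat G_n^q\twoheadrightarrow F_n^q$ sending
  $x_0$ to $P_1$, and $x_i$ for $i\geq1$ to $\pi_i$ if $q=0$ and to $s_i$ if
  $q=1$.
\end{lemma}
\begin{proof}
  Put $x_0=P_1$ in $\widehat G_n^q$. Then \ref{S2} and the new cases of
  \ref{B1} are instances of \ref{P1} and \ref{P2}. Since $P_2=x_0x_1x_0$,
  Relation~\ref{S3} is an instance of \ref{P3}. This gives the first morphism,
  which is onto by~\ref{P4}.

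  It remains to check the relations of $\widehat G_n^q$ on the operators.
  Relations \ref{B1} and \ref{P2} involve disjoint sets of positions. Both
  sides of \ref{B2} sort three adjacent entries if $q=0$, and reverse them if
  $q=1$. Relations \ref{S1}, \ref{P1} and \ref{P3} are clear. For \ref{P4},
  once $P_i$ has acted, $x_i$ moves the entry $r_{i+1}$ to position $i$, where
  $P_i$ erases it.
\end{proof}

In particular $G_n^q$ acts on $R_n$.

\begin{notation}
  Words over $\{0,\dots,n-1\}$ are underlined, and their digits are in
  sans-serif to tell them from rooks. The word $\un w=i_1\dots i_k$ represents
  $x_{\un w}=x_{i_1}\cdots x_{i_k}$. It is \emph{reduced} in $G_n^q$ if no
  shorter word represents the same element. We write $\un u\sim\un v$ when
  $\un u$ and $\un v$ are related by braid relations alone.
\end{notation}

\subsection{A graph on rooks}

\begin{definition}\label{def-graph}
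  Let $r$ be a rook and $1\leq i<n$.
  \begin{itemize}
  \item We say that $i$ is an \emph{ascent} of $r$ if $r_i<r_{i+1}$, and a
    \emph{descent} if $r_i>r_{i+1}$.
  \item We say that $0$ is an \emph{ascent} of $r$ if $r_1$ is larger than
    every missing letter (which forces $r_1\neq0$), and a \emph{descent} if
    $r_1=0$.
  \end{itemize}
  The graph $\Gamma_n$ has vertex set $R_n$ and an arrow $r\ar{i}r\cdot x_i$
  for each ascent $i\geq0$ of $r$. A \emph{path word for $r$} is the sequence
  of labels of a directed path from $1_n$ to $r$.
\end{definition}

At an ascent the actions for $q=0$ and $q=1$ agree. So $\Gamma_n$ does not
depend on $q$, and for both values of $q$
\begin{equation}\label{eq-end}
  1_n\cdot x_{\un w}=r \qquad\text{whenever $\un w$ is a path word for $r$.}
\end{equation}

\begin{example}
  The graph $\Gamma_2$ is the union of the two paths
  \[
    12\ar{\sw0}02\ar{\sw1}20\ar{\sw0}00
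    \qquad\text{and}\qquad
    12\ar{\sw1}21\ar{\sw0}01\ar{\sw1}10 .
  \]
  There is no arrow from $10$ to $00$, because the letter $2$ is missing
  from~$10$.
\end{example}

The point of the restriction on the label $0$ is that arrows can be followed
backwards in only one way. An arrow labelled $i$ ends at $r$ if and only if
$i$ is a descent of $r$, and its origin $r^i$ is then unique. For $i\geq1$ we
get $r^i$ by exchanging $r_i$ and $r_{i+1}$. We get $r^0$ by replacing the
initial zero by the largest missing letter.

\begin{lemma}\label{lem-length}
  Every rook $r$ has a path word, and all its path words have length
  \begin{equation}\label{eq-length}
    \ell(r)=\inv(r)+\sum_{m\text{ missing from }r}m .
  \end{equation}
\end{lemma}
\begin{proof}
  Each arrow increases $\ell$ by one. This is clear for a label $i\geq1$. An
  arrow labelled $0$ erases a first entry $a$ which exceeds all missing
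  letters. Since there is one zero for each missing letter, exactly $a-1$
  entries are smaller than $a$. So $\inv$ decreases by $a-1$ while the sum
  increases by $a$.

  Following arrows backwards from $r$ therefore ends at a rook with no
  descent. Such a rook is weakly increasing and does not start with $0$, so it
  is $1_n$. Finally $\ell(1_n)=0$.
\end{proof}

In particular, the labels of any path ending at $r$ form a suffix of some path
word for $r$.

\begin{lemma}\label{lem-far}
  Let $j$ be a descent of $r$ and let $|i-j|\geq2$. Then $i$ is an ascent
  (resp.\ a descent) of $r^j$ if and only if it is one of $r$. If $i$ is a
  descent of $r$, then $(r^i)^j=(r^j)^i$.
\end{lemma}
\begin{proof}
  If $i\geq1$, then $r$ and $r^j$ have the same entries in positions $i$ and
  $i+1$. If $i=0$, they have the same first entry and the same missing
  letters.
\end{proof}

\subsection{Braiding and shortening words}

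In this subsection, when we display a path we only show the entries that
change.

\begin{proposition}\label{prop-braid}
  Any two path words for the same rook $r$ are related by braid relations.
\end{proposition}
\begin{proof}
  We use induction on $\ell(r)$, the case $\ell(r)=0$ being trivial. Call the
  two words $\un u\,i$ and $\un v\,j$, with $i\leq j$. If $i=j$, then $\un u$
  and $\un v$ are path words for $r^i$ and the induction hypothesis applies.

  Let $i<j$. Both are descents of $r$, so $(i,j)\neq(0,1)$: we cannot have
  both $r_1=0$ and $r_1>r_2$. We claim that some rook $t$ has two paths to $r$
  whose labels are the two sides of a braid relation, one ending in $i$ and
  the other in $j$. If $j\geq i+2$, take $t=(r^i)^j=(r^j)^i$ by
  Lemma~\ref{lem-far}. If $j=i+1\geq2$, the entries of $r$ in positions
  $i,i+1,i+2$ are $c>b>a$, and the paths are
  \[
    abc\ar{i}bac\ar{j}bca\ar{i}cba
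    \qquad\text{and}\qquad
    abc\ar{j}acb\ar{i}cab\ar{j}cba .
  \]
  Prefix both with the same path word for $t$. This gives two path words for
  $r$ which differ by one braid relation. By the case of equal last letters,
  one of them is equivalent to $\un u\,i$ and the other to $\un v\,j$.
\end{proof}

\begin{definition}
  A word $\un w$ is \emph{shortenable} if $\un w\sim\un w'$ for some word
  $\un w'$ containing a factor $\sw{0101}$, a factor $\sw{1010}$, or two equal
  consecutive letters.
\end{definition}

\begin{proposition}\label{prop-short}
  Every word is a path word or is shortenable.
\end{proposition}
\begin{proof}
  We use induction on the length of a word $\un w$ which is not a path word. A
  word with a shortenable prefix is shortenable. So we may assume that
  $\un w=\un u\,i$, where $\un u$ is a path word for a rook $r$ and $i$ is not
  an ascent of $r$. By Proposition~\ref{prop-braid}, we are free to choose the
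  path word $\un u$ for $r$.

  If $i$ is a descent of $r$, choose $\un u$ ending in $i$, and we are done.
  Otherwise, either $i\geq1$ and $r_i=r_{i+1}=0$, or $i=0$ and $r_1$ is
  nonzero and smaller than some missing letter. In both situations $r$
  contains a zero. Let $j$ be the number of entries before its first zero.
  Then \emph{$j$ is a descent of $r$}. Moreover $j<i$ in the first situation
  and $j>i=0$ in the second. This leaves four cases.
  \begin{enumerate}
  \item $|i-j|\geq2$. Choose $\un u=\un v\,j$, so that
    $\un w\sim\un v\,i\,j$. By Lemma~\ref{lem-far}, $i$ is not an ascent of
    $r^j$. Hence $\un v\,i$ is not a path word, and is shortenable by
    induction.

  \item $j=i-1\geq1$. The entries of $r$ in positions $j,j+1,j+2$ are $a00$
    with $a>0$, and there is a path
    \[
      00a\ar{i}0a0\ar{j}a00 .
    \]
    Choose $\un u=\un v\,i\,j$, so that
    $\un w=\un v\,i\,j\,i\sim\un v\,j\,i\,j$. Since $j$ is not an ascent of
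    the first rook of this path, $\un v\,j$ is not a path word, and is
    shortenable by induction.

  \item $(i,j)=(1,0)$. Then $r$ starts with $00$. Let $m'<m$ be its two
    largest missing letters. There is a path
    \[
      m'm\ar{\sw0}0m\ar{\sw1}m0\ar{\sw0}00 .
    \]
    Choose $\un u$ ending in $\sw{010}$. Then $\un w$ ends in $\sw{0101}$.

  \item $(i,j)=(0,1)$. Then $r$ starts with $a0$, where $0<a<m$ and $m$ is the
    largest missing letter. There is a path
    \[
      am\ar{\sw1}ma\ar{\sw0}0a\ar{\sw1}a0 .
    \]
    Choose $\un u$ ending in $\sw{101}$. Then $\un w$ ends in
    $\sw{1010}$.\qedhere
  \end{enumerate}
\end{proof}

\begin{example}
  The word $\sw{01021}$ is a path word for $300$, and $2$ is neither an ascent
  nor a descent of this rook. Case~2 gives $\sw{010212}\sim\sw{010121}$, and
  Case~3 finds the factor $\sw{0101}$.
\end{example}

\subsection{The presentations and the Matsumoto theorem}

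We can now prove the main result.

\begin{theorem}[Gay--Hivert~\cite{GH}]\label{thm-main}
  Let $q\in\{0,1\}$.
  \begin{enumerate}[(i)]
  \item The map $g\mapsto1_n\cdot g$ is a bijection from $G_n^q$ to $R_n$, and
    the morphisms of Lemma~\ref{lem-maps} are isomorphisms:
    \[
      G_n^0\simeq\widehat G_n^0\simeq F_n^0
      \qquad\text{and}\qquad
      G_n^1\simeq\widehat G_n^1\simeq F_n^1\simeq R_n .
    \]
  \item The reduced words for $g\in G_n^q$ are the path words for the rook
    $r=1_n\cdot g$. In particular, $G_n^0$ and $G_n^1$ have the same reduced
    words, and the length of $g$ is $\ell(r)$.
  \item Any two reduced words for $g$ are related by the braid relations
    \ref{B1} and \ref{B2}. Any word for $g$ can be rewritten into any reduced
    word for $g$ without ever increasing the length.
  \end{enumerate}
\end{theorem}
\begin{proof}
  Let $\un w$ be a word for $g$ and let $r=1_n\cdot g$. If $\un w$ is not a
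  path word, Proposition~\ref{prop-short} lets us shorten it by braid
  relations followed by one of \ref{S1}, \ref{S2}, \ref{S3}. Repeating this,
  we reach a path word for some rook, and this rook is $r$ by~\eqref{eq-end}.

  All path words for $r$ are related by braid relations
  (Proposition~\ref{prop-braid}), so $r$ determines $g$. Every rook has a path
  word (Lemma~\ref{lem-length}), so $g\mapsto1_n\cdot g$ is a bijection. It
  factors through the surjections of Lemma~\ref{lem-maps}, which are therefore
  injective. For $q=1$ the operators are right multiplications, so this
  bijection is an isomorphism onto $R_n$. This proves~(i).

  The path words for $r$ all represent $g$ and have length $\ell(r)$, and we
  have just seen that every other word for $g$ is longer. This proves~(ii),
  and (iii) follows from the rewriting above and
  Proposition~\ref{prop-braid}.
\end{proof}

\begin{notation}
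  The \emph{$0$-rook monoid} is
  $R_n^0=G_n^0\simeq\widehat G_n^0\simeq F_n^0$.
\end{notation}

The canonical words of~\cite{GH} were not needed, but they are easy to
recover. Define $\can(r)$ by induction on $n$, the empty rook having the empty
word. If $n$ occurs in $r$, let $r'$ be obtained by deleting it. Otherwise,
let $r'$ be obtained by deleting the first zero. If the deleted entry was in
position $p$, set
\[
  \can(r)=
  \begin{cases}
    \can(r')\cdot(n-1,n-2,\dots,p) & \text{if $n$ occurs in $r$,}\\
    \can(r')\cdot(n-1,\dots,1,0,1,\dots,p-1) & \text{otherwise.}
  \end{cases}
\]
The next corollary is the rewriting theorem of~\cite[Section~3.3]{GH}, stated
for rooks instead of their codes.

\begin{corollary}
  The word $\can(r)$ is reduced. For each $i$, we have
  $x_{\can(r)}\,x_i=x_{\can(r\cdot x_i)}$ in $G_n^q$, and $\can(r\cdot x_i)$
  has at most one letter more than $\can(r)$.
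\end{corollary}
\begin{proof}
  By Theorem~\ref{thm-main}, it suffices to see that $\can(r)$ is a path word
  for $r$. Appending $n$ to rooks sends arrows of $\Gamma_{n-1}$ to arrows of
  $\Gamma_n$, so by induction $\can(r')$ is a path word for $r'n$. The
  remaining letters move $n$ to the left. In the second case they then erase
  it and move the new zero to the right across nonzero entries. All these
  steps are ascents.
\end{proof}

\begin{example}
  For $r=02401$, Equation~\eqref{eq-length} gives $\ell(r)=4+(3+5)=12$, and
  indeed $\can(r)=\sw{1}\cdot\sw{2101}\cdot\sw{32}\cdot\sw{43210}$ has twelve
  letters.
\end{example}

\begin{remark}\label{rem-typeB}
  Replace the zeros of a rook by the negatives of its missing letters, in
  increasing order. This identifies $R_n$ with the set of signed permutations
  considered in~\cite{Stem,PZ}. The function $\ell$ becomes the Coxeter length
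  of type $B_n$, and the arrows of $\Gamma_n$ become the covers of the right
  weak order within this set. One could thus also derive
  Propositions~\ref{prop-braid} and~\ref{prop-short} from Stembridge's lemma
  together with the theorems of Matsumoto and Tits for $B_n$. The direct
  proofs above replace these three results.
\end{remark}

\section{\texorpdfstring{$\JJ$}{J}-triviality of
  \texorpdfstring{$R_n^0$}{Rn0}}\label{sec-J}

To show that the right preorder is an order, we do not have to describe it. A
monotone statistic is enough.

\begin{theorem}[Gay--Hivert~\cite{GH}]\label{thm-J}
  The monoid $R_n^0$ is $\RR$-trivial, $\LL$-trivial and $\JJ$-trivial.
\end{theorem}
\begin{proof}
  Attach to a rook $r$ the pair formed by its number of zeros and $\inv(r)$.
  Each of $P_1,\pi_1,\dots,\pi_{n-1}$ either fixes $r$ or increases this pair
  in the lexicographic order. If $gR_n^0=hR_n^0$, then each of the rooks
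  $1_n\cdot g$ and $1_n\cdot h$ is obtained from the other by these operators,
  so the two rooks are equal. By Theorem~\ref{thm-main}, $g=h$. Thus $R_n^0$
  is $\RR$-trivial.

  The set of relations of Definition~\ref{def-short} is stable under reversal
  of words. Hence $R_n^0$ has an anti-automorphism, and is $\LL$-trivial as
  well. As it is finite, Lemma~\ref{lem-RLJ} applies.
\end{proof}

\section{The \texorpdfstring{$q$}{q}-rook algebra}\label{sec-q}

Propositions~\ref{prop-braid} and~\ref{prop-short} do not mention $q$, so they
also apply to the deformation. Let $\K$ be a commutative ring and let $q$ be
any element of $\K$. Denote by $A_n(q)$ and $\widehat A_n(q)$ the
$\K$-algebras with the presentations of Definitions~\ref{def-short}
and~\ref{def-long}.

The algebra $\widehat A_n(q)$ is the $q$-rook algebra in Halverson's
presentation. Indeed, put $T_i=x_i+q-1$ for $i\geq1$. Then \ref{S1}, \ref{P3}
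and \ref{P4} become
\[
  T_i^2=(q-1)T_i+q,\qquad P_iT_j=T_jP_i=qP_i,\qquad
  P_{i+1}=P_iT_iP_i-(q-1)P_i .
\]
The other relations keep their form. For \ref{B2}, this is because, with
$j=i+1$,
\[
  (T_iT_jT_i-T_jT_iT_j)-(x_ix_jx_i-x_jx_ix_j)
  =(q-1)(x_i^2-x_j^2)+(q-1)^2(x_i-x_j),
\]
and the right hand side vanishes by~\ref{S1}.

As in~\cite[Section~3.4]{GH}, we interpolate between the two actions on rooks.

\begin{lemma}\label{lem-q}
  The free module $\K R_n$ is a right $\widehat A_n(q)$-module, with $P_k$
  acting as before and
  \[
    r\cdot x_i=q\,(r\cdot s_i)+(1-q)\,(r\cdot\pi_i)
    \qquad\text{for } 1\leq i<n .
  \]
\end{lemma}
\begin{proof}
  Relations \ref{B1} and \ref{P1} to \ref{P4} are checked as in
  Lemma~\ref{lem-maps}, using that the two coefficients add up to $1$.

  For \ref{B2} and \ref{S1}, recall that the Hecke algebra of $\SG{n}$,
  defined by \ref{B1}, \ref{B2} and \ref{S1} on $x_1,\dots,x_{n-1}$, has a
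  basis $(x_\sigma)_{\sigma\in\SG{n}}$ such that $x_\sigma x_i=x_{\sigma s_i}$
  if $\sigma_i<\sigma_{i+1}$, and
  $x_\sigma x_i=q\,x_{\sigma s_i}+(1-q)\,x_\sigma$
  otherwise~\cite[Sections~7.1--7.3]{Hum}. This is exactly our formula on
  permutations, so the two relations hold on $\K\SG{n}$. Now every rook is
  obtained from a permutation by applying a weakly increasing map $f$ to its
  entries. Applying $f$ defines a linear map $\K\SG{n}\to\K R_n$ which
  commutes with exchanging and with sorting adjacent entries. So the relations
  hold on every rook.
\end{proof}

For a rook $r$, let $x_r\in A_n(q)$ be the monomial $x_{\un w}$, where $\un w$
is any path word for $r$. It is well defined by Lemma~\ref{lem-length} and
Proposition~\ref{prop-braid}.

\begin{theorem}\label{thm-q}
  For every commutative ring $\K$ and every $q\in\K$, the algebras $A_n(q)$
  and $\widehat A_n(q)$ are isomorphic, and are free over $\K$ with basis
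  $(x_r)_{r\in R_n}$. At $q=0$ they are the monoid algebra $\K[R_n^0]$, and at
  $q=1$ they are $\K[R_n]$.
\end{theorem}
\begin{proof}
  By Proposition~\ref{prop-short}, a monomial of $A_n(q)$ is either some $x_r$
  or a linear combination of shorter monomials. So the $x_r$ span $A_n(q)$. As
  in Lemma~\ref{lem-maps}, sending $x_0$ to $P_1$ gives a surjection
  $A_n(q)\to\widehat A_n(q)$. Compose it with the map $a\mapsto1_n\cdot a$
  given by Lemma~\ref{lem-q}. Since $s_i$ and $\pi_i$ agree at an ascent, the
  composite sends $x_r$ to $r$. Hence the $x_r$ are linearly independent and
  the surjection is injective. For $q\in\{0,1\}$, the presentation of $A_n(q)$
  is that of $\K[G_n^q]$, and Theorem~\ref{thm-main} gives the last claim.
\end{proof}

\end{document}
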